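\documentclass{article}

\usepackage[total={5.6in, 8.5in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\newtheorem{corollaryletter}[theoremletter]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\tl}{tl}

\title{\bf Gap lengths and the positive theory\\ of groups acting on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Casals-Ruiz, Garreta and de la Nuez Gonz\'alez proved that a group which acts minimally on a simplicial tree has the positive theory of a non-abelian free group, unless the action fixes an end or is highly transitive on geodesics. We give a short, self-contained proof of this theorem, with Merzlyakov's theorem for coefficient-free sentences as a special case.

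We find a segment that has no translate inside some axis, and we record the lengths of the gaps between its translates along each geodesic. A pigeonhole argument turns these lengths into a formal solution, for any number of quantifiers at once. No small cancellation theory, band complexes or quantifier reduction are needed.
\end{abstract}

\tableofcontents

\section{Introduction}

Many familiar properties of a group, such as obeying a law or having commutator width at most four, can be stated in first-order logic without negation. Sentences of this kind are called \emph{positive}, and those that hold in a group $G$ form its \emph{positive theory}. We allow no constants other than $1$. After adding dummy variables, every positive sentence takes the form
\begin{equation}\label{e:sentence}
\forall x_1\exists y_1\dots\forall x_n\exists y_n\ \bigvee_{\Sigma\in\mathcal S}\ \bigwedge_{S\in\Sigma}\ S(x_1,y_1,\dots,x_n,y_n)=1,
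\end{equation}
where the $x_i,y_i$ are single variables and $\mathcal S$ is a finite family of finite sets of words.

Merzlyakov \cite{Me} discovered that a positive sentence holds in a non-abelian free group only for a formal reason: each $y_i$ can be taken to be a fixed word in $x_1,\dots,x_i$. Such a sentence holds in all groups. Accordingly, the positive theory of $G$ is called \emph{trivial} if it equals that of the free group $\F_2$. Versions of Merzlyakov's theorem were later found for free products \cite{Sa}, torsion-free hyperbolic groups \cite{Se}, graph products \cite{DL} and splittings over finite groups \cite{LS}. For general actions on trees, Casals-Ruiz, Garreta and de la Nuez Gonz\'alez obtained the following result \cite[Theorems A and 7.6]{CGN}. The purpose of this paper is to prove it in an elementary way.

\begin{theoremletter}[Theorem \ref{t:main}]\label{t:A}
Let $G$ act minimally on a simplicial tree without fixing an end. Suppose that the stabiliser of some vertex of valence at least three is not transitive on some sphere centred at that vertex. Then $G$ has trivial positive theory. In particular, its positive theory is decidable.
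\end{theoremletter}

The hypothesis on spheres is the precise form of what \cite{CGN} describes as an action that is not 2-transitive on the boundary; see Section \ref{s:comparison}. The tree need not be locally finite, the group need not be finitely generated, and the action need not be faithful.

\bigskip

The proof in \cite{CGN} has four stages. A trichotomy of Iozzi, Pagliantini and Sisto \cite{IPS} provides a labelling of segments. The labelling yields weak small cancellation tuples. An analysis of band complexes then gives formal solutions for $\forall\exists$-sentences. Finally, a quantifier reduction, which rests on a uniform construction of small cancellation tuples over parameters, deals with arbitrary sentences. We know of no other proof. The later theorem of Andr\'e and Fruchter \cite{AF} concerns acylindrically hyperbolic groups, and so does not reach, for example, the Baumslag--Solitar groups.

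We use none of these four stages. Theorem \ref{t:A} is deduced, by counting orbits of segments, from a criterion that involves only two elements.

\begin{theoremletter}[Theorem \ref{t:axes}]\label{t:B}
Let $G$ act on a real tree and let $h,k\in G$ be hyperbolic. If some segment of the axis of $k$ has no $G$-translate inside the axis of $h$, then $G$ has trivial positive theory.
\end{theoremletter}

This also contains the small cancellation form of the result, \cite[Theorem D]{CGN}.

\begin{corollaryletter}[Corollary \ref{c:wsc}]
A group that acts on a real tree and contains a single weakly $2$-small cancellation pair has trivial positive theory.
\end{corollaryletter}

The idea behind Theorem \ref{t:B} is as follows. Fix a suitable segment $\tau$ with no translate in the axis of $h$, and a base point $o$. Given $u\in G$, paint black all translates of $\tau$ contained in $[o,uo]$ and list the lengths of the white gaps. Under multiplication these lists cancel like reduced words, except for a bounded number of terms. We let $x_i$ take a value whose list is long and increasing. Some two consecutive terms $p_i,q_i$ of this list are then unaffected by the finitely many multiplications in \eqref{e:sentence}. Reading $p_i,q_i$ as $x_i$ and $q_i,p_i$ as $x_i^{-1}$ in every list turns the values of the $y_i$ into a formal solution. Since only lengths are recorded, stabilisers of segments play no role.

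\bigskip

Several ingredients have a history. Test elements of the form $h^{n_1}gh^{n_2}g\cdots$, and the replacement by a variable of a subword that the cancellation does not cut, come from Merzlyakov's method; see \cite{Me,KM}, and \cite{DL,LS} for combinatorial versions close to our Section \ref{s:formal}. Rhemtulla \cite{Rh} used gap lengths, and the fact that a product disturbs boundedly many of them, to study verbal width in free products. His results were extended to other splittings in \cite{Ba,Do}. Reading translates of a segment along geodesics underlies the quasimorphisms of \cite{Br,IPS}, and variants with values in free groups appear in \cite{FK,HS}. The hypothesis of Theorem \ref{t:B} is an unoriented form, for trees, of the inequivalence of axes of Bestvina and Fujiwara \cite{BF}. Our orbit count is the argument of Morse and Hedlund \cite{MH} for words of bounded complexity. What we add is that one omitted segment is enough to run Merzlyakov's method, and that the orbit count supplies such a segment.

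The proofs of Theorems \ref{t:A} and \ref{t:B} assume only the basic geometry of trees. The exception is the decidability clause, which, as in \cite{CGN}, is inherited from free groups \cite{Ma}. We do not reprove the other results of \cite{CGN}, such as quantifier reduction and closure under extensions.

\section{Preliminary results on actions on trees}\label{s:prelim}

This section fixes notation and proves two lemmas about axes. Groups act on real trees by isometries. A simplicial tree is regarded as a real tree with edges of length one, and groups act on it by automorphisms, possibly with inversions. An action on a simplicial tree is \emph{minimal} if it preserves no proper non-empty simplicial subtree. A \emph{translate} is an image under an element of the acting group $G$.

\subsubsection*{Basics}

We write $[x,y]$ for the segment from $x$ to $y$ and $|\sigma|$ for the length of a segment $\sigma$. An element $h$ is \emph{hyperbolic} if it translates along a line $A(h)$, its \emph{axis}, by an amount $\tl(h)>0$. We use the following standard facts about real trees; see \cite{Ch}.
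\begin{itemize}
\item[(T1)] Any three points $x,y,z$ have a \emph{median} $w$, which lies on $[x,y]$, $[y,z]$ and $[x,z]$.
\item[(T2)] A concatenation of non-degenerate segments is a segment, provided that consecutive ones meet only at their common endpoint.
\item[(T3)] If two points have different nearest-point projections to a line, then the segment joining them passes through both projections.
\item[(T4)] If two lines meet, the projection of one to the other is their intersection. Otherwise it is a point, and the lines are joined by a unique shortest segment, their \emph{bridge}, which meets them only at its endpoints.
\end{itemize}

\subsubsection*{Omitted segments}

\begin{definition}
A line $A$ \emph{omits} a segment $\sigma$ if no translate of $\sigma$ is a subset of $A$.
\end{definition}

\begin{lemma}\label{l:bridge}
Suppose that a line $A$ omits a segment $\sigma$ of the axis of a hyperbolic element $k$. Then there is $g\in G$ such that $A$ and $gA$ are disjoint and $A$ omits their bridge.
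\end{lemma}

\begin{proof}
The set $A\cap A(k)$ contains no ray, because a power of $k$ would carry $\sigma$ into that ray. By (T4), the projection $P$ of $A$ to $A(k)$ is bounded. Let $g=k^n$, so that $gA$ projects to $gP$. For large $n$ the sets $P$ and $gP$ are disjoint, and the part of $A(k)$ between them is longer than $|\sigma|+\tl(k)$, so it contains a translate of $\sigma$. Then $A\cap gA=\emptyset$, and by (T3) the bridge contains this translate.
\end{proof}

\subsubsection*{Segments lie on axes}

The next lemma is well known; compare \cite[Lemma 4.3]{Pa}. For completeness we include a proof, which is the flipping argument of \cite{CS} in the case of a tree.

\begin{lemma}\label{l:onaxis}
Let $G$ act minimally, and without fixing an end, on a simplicial tree $T$ with at least three vertices. Then $T$ has no leaves, and every segment lies on the axis of a hyperbolic element.
\end{lemma}

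\begin{proof}
The vertices that are not leaves span a non-empty invariant subtree, so there are no leaves. For an oriented edge $e$, let $H(e)$ be the half-tree into which $e$ points, that is, the component of the complement of the open edge that contains its terminal vertex. Thus $H(e')\subseteq H(e)$ exactly when some segment has first edge $e$ and last edge $e'$. We may enlarge the given segment to an edge path, with first edge $f$ and last edge $e$.

We claim that some two translates of $H(f)$ are disjoint. Suppose not. Fix a vertex $x$, and for each translate $H$ let $p_H$ be the vertex of $H$ nearest to $x$. If $y\in H\cap H'$, then both $p_H$ and $p_{H'}$ lie on $[x,y]$. Hence
\[
d(x,p_H)\le d(x,p_{H'})\quad\Longrightarrow\quad p_H\in[x,p_{H'}]\ \text{ and }\ p_{H'}\in[p_H,y]\subseteq H .
\]
By minimality no vertex lies in all the translates, so the distances $d(x,p_H)$ have no maximum. The points $p_H$ therefore lie along a ray, and every translate contains a subray of it. The end of this ray is the only end shared by all the translates, since the line joining two such ends would lie in all of them. So $G$ fixes this end, a contradiction.

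Next, $H(e)$ contains a translate $f'$ of the edge $f$, for otherwise the orbit of $f$ would span a proper invariant subtree. One of the two half-trees bounded by $f'$ is properly contained in $H(e)$, and by the claim each of the two contains a translate of $H(f)$. Thus $H(gf)\subsetneq H(e)\subseteq H(f)$ for some $g\in G$. The edges $g^nf$, $n\in\mathbb Z$, then lie in order on a line along which $g$ translates. This line passes through $f$ and $e$, so it contains the given segment.
\end{proof}

\section{Codings and formal solutions}\label{s:formal}

In this section we isolate the logical part of the argument, in which no tree appears. We show that formal solutions exist as soon as the elements of $G$ can be assigned lists of numbers that cancel almost like reduced words.

\begin{definition}[Formal solution]
A \emph{formal solution} of the sentence \eqref{e:sentence} consists of words $w_i\in\F(x_1,\dots,x_i)$, $1\le i\le n$, such that for some $\Sigma\in\mathcal S$ and all $S\in\Sigma$ we have $S(x_1,w_1,\dots,x_n,w_n)=1$ in the free group $\F(x_1,\dots,x_n)$.
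\end{definition}

A sentence with a formal solution holds in every group: take $y_i=w_i(x_1,\dots,x_i)$.

Below, a \emph{list} is a finite, possibly empty, sequence of real numbers. Juxtaposition denotes concatenation, and $\bar s$ is the list $s$ read backwards.

\begin{definition}[Coding]
A \emph{coding} of a group $G$ assigns to each $u\in G$ a list $c(u)$ so that the following hold.
\begin{itemize}
\item[(C1)] $c(u^{-1})=\overline{c(u)}$ for all $u\in G$.
\item[(C2)] For all $u,v\in G$ there are lists $\alpha,\beta,\gamma$, and lists $\mu_1,\mu_2,\mu_3$ of at most three terms each, such that
\[
c(u)=\alpha\,\mu_1\,\bar\beta,\qquad c(v)=\beta\,\mu_2\,\bar\gamma,\qquad c(uv)=\alpha\,\mu_3\,\bar\gamma .
\]
\item[(C3)] For all $L\ge 0$ and $m\ge1$ there is $a\in G$ such that $c(a)$ is a strictly increasing list of $m$ terms, all greater than $L$.
\end{itemize}
\end{definition}

\begin{thm}\label{t:formal}
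If $G$ has a coding, then every positive sentence that holds in $G$ has a formal solution.
\end{thm}

\begin{proof}
Suppose that \eqref{e:sentence} holds in $G$, and let $t$ be the sum of the lengths of its words.

\medskip\noindent\emph{Step 1: choosing values.}
We choose $a_1,b_1,\dots,a_n,b_n\in G$ in this order. Using (C3), take $a_i$ so that $c(a_i)$ is strictly increasing and has $12t+2$ terms, all greater than every term of $c(a_j)$ and $c(b_j)$ for $j<i$. Then take $b_i$ so that the part of \eqref{e:sentence} following $\exists y_i$ holds at $a_1,b_1,\dots,a_i,b_i$. In the end there is $\Sigma\in\mathcal S$ such that
\[
S(a_1,b_1,\dots,a_n,b_n)=1\quad\text{for all }S\in\Sigma .
\]

\noindent\emph{Step 2: choosing undisturbed pairs.}
Evaluate each of these words from left to right, one letter at a time. This takes at most $t$ multiplications $u\cdot v$ in all, where $u$ is the value of a prefix and $v$ is some $a_i^{\pm1}$ or $b_i^{\pm1}$. For each of them fix decompositions as in (C2). In the list $\alpha\mu_1\bar\beta$, at most four pairs of adjacent positions lie neither within $\alpha$ nor within $\bar\beta$. If $p,q$ are the terms in such a pair of positions, call the set $\{p,q\}$ \emph{bad}. Do the same for $\beta\mu_2\bar\gamma$ and $\alpha\mu_3\bar\gamma$. Altogether there are at most $12t$ bad sets.

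The $12t+1$ pairs of adjacent terms of $c(a_i)$ are distinct as sets. So for each $i$ we can choose adjacent terms $p_i<q_i$ of $c(a_i)$ such that $\{p_i,q_i\}$ is not bad.

\medskip\noindent\emph{Step 3: reading the solution.}
The lists $c(a_i)$ have no terms in common, so we may define
\[
\lambda(p_i,q_i)=x_i,\qquad \lambda(q_i,p_i)=x_i^{-1},\qquad \lambda(p,q)=1\ \text{ for all other }(p,q).
\]
For a list $s=(s_1,\dots,s_l)$ put
\[
\lambda(s)=\lambda(s_1,s_2)\,\lambda(s_2,s_3)\cdots\lambda(s_{l-1},s_l)\in\F(x_1,\dots,x_n),
\]
which is $1$ if $l\le 1$. Note that $\lambda(\bar s)=\lambda(s)^{-1}$. Let $\varphi(u)=\lambda(c(u))$ for $u\in G$. By (C1) we have $\varphi(u^{-1})=\varphi(u)^{-1}$, and hence $\varphi(1)=1$, since free groups are torsion-free.

The list $c(a_i)$ contains $p_i,q_i$ once, in this order, and contains no $p_j$ with $j\ne i$. The list $c(b_i)$ contains no $p_j$ with $j>i$. Therefore
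\[
\varphi(a_i)=x_i,\qquad w_i:=\varphi(b_i)\in\F(x_1,\dots,x_i).
\]
Since $\lambda(p,q)=1$ whenever $\{p,q\}$ is bad, each multiplication of Step 2 satisfies
\[
\varphi(u)\varphi(v)=\lambda(\alpha)\lambda(\beta)^{-1}\cdot\lambda(\beta)\lambda(\gamma)^{-1}=\lambda(\alpha)\lambda(\gamma)^{-1}=\varphi(uv).
\]
Applying this along the prefixes of a word $S\in\Sigma$ gives
\[
S(x_1,w_1,\dots,x_n,w_n)=\varphi\bigl(S(a_1,b_1,\dots,a_n,b_n)\bigr)=\varphi(1)=1 .
\]
Thus $w_1,\dots,w_n$ is a formal solution.
\end{proof}

\section{A coding from an omitted segment}\label{s:coding}

We now construct a coding out of two axes, and so prove Theorem \ref{t:B}.

\begin{thm}\label{t:axes}
Let $G$ act on a real tree, and let $h,k\in G$ be hyperbolic elements such that $A(h)$ omits a segment of $A(k)$. Then a positive sentence holds in $G$ if and only if it has a formal solution. In particular, $G$ has trivial positive theory.
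\end{thm}

Write $A=A(h)$ and let $g$ be given by Lemma \ref{l:bridge}. The bridge from $A$ to $gA$ has the form
\[
\tau=[o',go]\qquad\text{with }o,o'\in A .
\]
Its length $r$ is positive, and $A$ omits $\tau$.

A point of a segment $I$ is \emph{black in $I$} if it belongs to a translate of $\tau$ that is contained in $I$. Otherwise it is \emph{white in $I$}. The \emph{gaps} of $I$ are the connected components of its set of white points. Between two gaps there is a black point, and hence a whole translate of $\tau$. Thus
\begin{equation}\label{e:apart}
\text{distinct gaps of a segment are at distance at least } r .
\end{equation}
In particular there are finitely many. Let $c[x,y]$ be the list of the lengths of the gaps of $[x,y]$, in order from $x$ to $y$, and define
\[
c(u)=c[o,uo]\qquad(u\in G).
\]
Clearly $c[ux,uy]=c[x,y]$ and $c[y,x]=\overline{c[x,y]}$. Hence $c(u^{-1})=c[uo,o]=\overline{c(u)}$, which is (C1).

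\begin{lemma}\label{l:C2}
The map $c$ satisfies {\rm(C2)}.
\end{lemma}

\begin{proof}
Let $x=o$, $y=uo$ and $z=uvo$, so that $c(u)=c[x,y]$, $c(v)=c[y,z]$ and $c(uv)=c[x,z]$. Let $w$ be the median of $x,y,z$. Call a gap of one of the three sides \emph{central} if its distance to $w$ is at most $r$. Two central gaps are at distance at most $2r$, so by \eqref{e:apart} each side has at most three of them. Every other gap lies in one of the legs $[x,w]$, $[y,w]$, $[z,w]$.

Let $p\in[x,w]$ with $d(p,w)\ge r$. A subsegment of $[x,y]$ or of $[x,z]$ that has length $r$ and contains $p$ must lie in $[x,w]$. So $p$ has the same colour in both sides. Consequently $[x,y]$ and $[x,z]$ have the same non-central gaps in $[x,w]$. Let $\alpha$ list their lengths from $x$ towards $w$. Define $\beta$ and $\gamma$ in the same way from $y$ and $z$, and let $\mu_1,\mu_2,\mu_3$ list the lengths of the central gaps of $[x,y]$, $[y,z]$, $[x,z]$. These are the required decompositions.
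\end{proof}

\begin{lemma}\label{l:C3}
The map $c$ satisfies {\rm(C3)}.
\end{lemma}

\begin{proof}
Choose integers $n_1,\dots,n_m$ such that the numbers $d_j=d(o,h^{n_j}o')$ satisfy
\[
d_1>L+2r,\qquad d_{j+1}>d_j+2r .
\]
Put $u_0=1$, $u_j=h^{n_1}g\cdots h^{n_j}g$ and $a=u_m$, and consider the segments
\[
J_j=u_{j-1}[o,h^{n_j}o'],\qquad \tau_j=u_{j-1}h^{n_j}\tau\qquad(1\le j\le m).
\]
The segment $J_j$ starts at $u_{j-1}o$, has length $d_j$ and lies on the line $u_{j-1}A$. The segment $\tau_j$ is the bridge from $u_{j-1}A$ to $u_jA$, and it runs from the end of $J_j$ to $u_jo$. By (T2) and (T4),
\[
[o,ao]=J_1\,\tau_1\,J_2\,\tau_2\cdots J_m\,\tau_m .
\]
Each $\tau_j$ is black. Since $A$ omits $\tau$, no translate of $\tau$ is contained in $J_j$. So a translate that lies in $[o,ao]$ can meet $J_j$ only in an initial or a final piece of length at most $r$. Hence the white points of $J_j$ form exactly one gap, whose length $s_j$ satisfies $d_j-2r\le s_j\le d_j$. Therefore $c(a)=(s_1,\dots,s_m)$ and $L<s_1<\dots<s_m$.
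\end{proof}

\begin{proof}[Proof of Theorem \ref{t:axes}]
We have shown that $c$ is a coding, so the first assertion follows from Theorem \ref{t:formal}. That assertion applies in particular to any non-abelian free group acting on its Cayley tree, where the axis of one basis element omits the edges labelled by another. Thus $G$ and the non-abelian free groups satisfy the same positive sentences.
\end{proof}

The definition in \cite{CGN} of a weakly $N$-small cancellation pair, for any $N\ge2$, includes the hypothesis of the next corollary. So the corollary contains \cite[Theorem D]{CGN}.

\begin{cor}\label{c:wsc}
Let $G$ act on a real tree, let $h,k\in G$ be hyperbolic, and put $\ell=\min\{\tl(h),\tl(k)\}$. Suppose that there is a point $x$ such that $[x,hx]\cap g[x,kx]$ has length less than $\ell/2$ for all $g\in G$. Then $G$ has trivial positive theory.
\end{cor}

\begin{proof}
By (T3), $[x,hx]$ contains a segment $\rho\subset A(h)$ of length $\tl(h)$, and $[x,kx]$ contains a segment $\sigma\subset A(k)$ of length $\ell$. The segments $h^n\rho$ tile $A(h)$. A translate of $\sigma$ inside $A(h)$ would be covered by two tiles, so it would meet one of them in length at least $\ell/2$. Hence $A(h)$ omits $\sigma$, and Theorem \ref{t:axes} applies.
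\end{proof}

\section{Groups acting on simplicial trees}\label{s:simplicial}

It remains to find an omitted segment under the hypotheses of Theorem \ref{t:A}. It turns out that every axis omits one. All trees in this section are simplicial.

\subsection{Proof of the main theorem}

\begin{definition}
An action is \emph{sphere-transitive} if the stabiliser of each vertex $v$ of valence at least three is transitive on the vertices at distance $n$ from $v$, for every $n\geq 1$.
\end{definition}

\begin{lemma}\label{l:count}
Let $G$ act on a tree without leaves and let $h\in G$ be hyperbolic. If $A(h)$ omits no segment, then the action is sphere-transitive.
\end{lemma}

\begin{proof}
For $n\ge1$, let $\mathcal O_n$ be the set of $G$-orbits of oriented segments made of $n$ edges. Each orbit has a representative in $A(h)$, and translating by powers of $h$ shows that $|\mathcal O_n|\le 2\tl(h)$. Deleting the last edge defines a map $\mathcal O_{n+1}\to\mathcal O_n$, which is onto because there are no leaves. So $|\mathcal O_n|$ is non-decreasing and bounded, and there is $N\ge1$ such that these maps are bijections for all $n\ge N$. It follows that two oriented segments with the same number of edges lie in one orbit whenever their first $N$ edges coincide.

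Let $v$ have valence at least three, and let $x,y$ be vertices at the same distance from $v$. Some edge at $v$ lies in neither $[v,x]$ nor $[v,y]$. Extend it to a segment $[v,z]$ of length $N$. Both $[z,x]$ and $[z,y]$ begin with $[z,v]$, so an element of $G$ carries the first oriented segment to the second. This element fixes $v$ and sends $x$ to $y$.
\end{proof}

\begin{thm}\label{t:main}
Suppose that $G$ has a minimal action on a simplicial tree that fixes no end and is not sphere-transitive. Then the positive theory of $G$ is trivial, and it is decidable.
\end{thm}

\begin{proof}
As the action is not sphere-transitive, some vertex has valence at least three. By Lemma \ref{l:onaxis}, the tree has no leaves and $G$ contains a hyperbolic element $h$. By Lemma \ref{l:count}, $A(h)$ omits some segment. By Lemma \ref{l:onaxis} again, this segment lies on an axis $A(k)$. Theorem \ref{t:axes} now shows that the positive theory is trivial. Finally, Makanin \cite{Ma} proved that there is an algorithm deciding whether a given positive sentence holds in $\F_2$.
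\end{proof}

\subsection{Comparison of hypotheses}\label{s:comparison}

The theorem is phrased in two ways in \cite{CGN}. We check that both are covered. Nothing in this subsection is used in the proofs above.

\begin{remark}[2-transitivity]
In \cite[Theorem A]{CGN}, 2-transitivity on the boundary stands for the first alternative of the trichotomy of \cite{IPS}; see \cite[Theorem 7.4 and Section 9.2]{CGN}. That alternative concerns trees with all valences at least three. It asks that, for some $l\in\{1,2\}$, every $n$ and every vertex $v$, the group be transitive on the oriented segments of $n$ edges whose origin is at distance divisible by $l$ from $v$.

This condition clearly implies sphere-transitivity. Conversely, a sphere-transitive action on such a tree is transitive on the vertices at even distance from $v$, because two vertices at distance two lie on a sphere about their midpoint. So it satisfies the condition with $l=2$. If the tree is also locally finite, the condition says that the \emph{closure} of the image of $G$ in the automorphism group is 2-transitive on the boundary \cite[Lemma 3.1.1]{BM}.

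The phrase cannot be read as 2-transitivity of $G$ itself. The group $\mathrm{SL}_2(\mathbb Q)$ acts minimally and without fixed end on the Bruhat--Tits tree of $\mathrm{SL}_2(\mathbb Q_p)$. Being countable, it is not transitive on the boundary. Yet each of its elements is a product of four elementary matrices, and these are commutators. So every product of five commutators in it is a product of four, a positive sentence that fails in $\F_2$ \cite{Rh}.
\end{remark}

\begin{remark}[Labellings]
The hypothesis of \cite[Theorem 7.6]{CGN} is that the action is \emph{weakly acylindrical}. We need only part of this definition. The action is minimal, and the oriented segments spanned by a fixed number of consecutive points of a fixed vertex orbit are labelled by letters, in a $G$-invariant way. Sliding this window along a segment spells a word, and every word $\mathsf{a}\mathsf{b}^{e_1}\cdots\mathsf{a}\mathsf{b}^{e_q}\mathsf{a}$ with positive exponents is spelled by some segment.

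This gives the hypothesis of Theorem \ref{t:axes} directly. The words spelled along an axis, in either direction, are periodic. So for large $e$ a given axis omits every segment that spells $\mathsf{a}\mathsf{b}^{e}\mathsf{a}$. If no end is fixed, Lemma \ref{l:onaxis} provides a first axis, and then a second one through such a segment.

Suppose that an end were fixed. By minimality the horoballs at that end are not invariant, so there is a hyperbolic element. The translates of its axis all run to the fixed end, so their union is an invariant subtree, and hence the whole tree. Every segment is then a union of two segments that this axis does not omit. This is impossible for a segment that spells $(\mathsf{a}\mathsf{b}^{e})^q\mathsf{a}$ with $e$ and $q$ large.
\end{remark}

\section{Examples and a question}

For a splitting with one edge, the hypothesis of Theorem \ref{t:main} can often be checked on a sphere of small radius.

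\begin{cor}
The following groups have trivial positive theory:
\begin{itemize}
\item[\rm(a)] HNN extensions in which both associated subgroups are proper in the base group, such as $BS(m,n)$ with $|m|,|n|\ge2$;
\item[\rm(b)] amalgams $P*_CQ$ with $C\ne Q$ and $|C\backslash P/C|\ge3$.
\end{itemize}
\end{cor}

\begin{proof}
The action on the Bass--Serre tree is minimal. No vertex stabiliser fixes an edge, so no end is fixed. In (a), all valences are at least four, and there is an invariant orientation with both incoming and outgoing edges at each vertex. So transitivity fails on spheres of radius one. In (b), the vertices of type $P$ have valence at least three, and the stabiliser of an edge has at least two orbits on the other edges at its endpoint of type $P$. So $P$ is not transitive on the sphere of radius three about the vertex it fixes.
\end{proof}

A coding is not necessary for the positive theory to be trivial. By (C1)--(C3), the number of ascents minus the number of descents in $c(u)$ is an unbounded quasimorphism. Coulon, Fournier-Facio and Ho \cite{CFH} have constructed groups with trivial positive theory and no unbounded quasimorphisms. On the other hand, Theorem \ref{t:formal} makes no reference to trees, which suggests the following approach to \cite[Conjecture 9.1]{CGN}.

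\begin{question}
Does every group that acts on a hyperbolic space with two independent WWPD elements have a coding?
\end{question}

\end{document}
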